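# LARGE FAMILIES OF ISOSCATTERING SCHOTTKY MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that the largest family of pairwise non-isometric, strongly isoscattering Schottky manifolds with a common conformal boundary of genus at most $g$ has $g\exp(-\Theta(\sqrt{\log g}))$ members. Pairs of this kind exist in every genus $g\ge10$. The upper bound rests on a converse to Sunada's theorem.

## 1. INTRODUCTION

The aim of this paper is to measure how far a Schottky manifold is from being determined by its data at infinity. A Schottky manifold $X$ is a convex co-compact hyperbolic three-manifold whose compactification $\bar X$ is an orientable handlebody, here always of genus at least two. Its boundary carries a conformal structure and a scattering operator, which converts incoming waves into outgoing ones. Two such manifolds are *strongly isoscattering* if one invertible map intertwines their scattering operators at all energies (see §2). They then have the same scattering poles.

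Brooks, Gornet, and Perry [7] found non-isometric, strongly isoscattering pairs with conformally equivalent boundaries. Their smallest pair has genus $29$. Let $N(g)$ be the largest number of Schottky manifolds of genus at most $g$ such that any two

(i) are strongly isoscattering,

(ii) have conformally equivalent boundaries, and

(iii) are not isometric.

In this notation they proved $N(29)\ge2$. We determine the growth of $N(g)$:

**Theorem 6.1.** *There are $c_1,c_2>0$ such that, for all large $g$,*
$$\frac{c_1\,g}{\log g}\;4^{-\sqrt{\log_2 g}}\ \le\ N(g)\ \le\ g\,e^{-c_2\sqrt{\log g}}.$$
*Moreover, $N(g)\le168(g-1)$ for all $g\ge2$.*

We also obtain examples in all but finitely many genera:

**Theorem 5.2.** *For every $g\ge10$ there is a pair of Schottky manifolds of genus exactly $g$ satisfying* (i)–(iii).

The upper bound makes no assumption on how the family arises. Indeed, Theorem 4.1 shows that every strongly isoscattering pair comes from Sunada's construction [22, 3] over an orbifold. We do not determine the best $c_2$, nor whether pairs exist for $2\le g\le9$. The upper bound does not cover manifolds that are only known to share their poles.

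Small isoscattering surfaces were constructed by Brooks and Davidovich [5]. Brooks, Gornet, and Gustafson [6] constructed $g^{c\log g}$ isospectral surfaces of genus $g$. We use their finite groups, although Theorem 6.1 shows that (ii) rules out such fast growth. From [7] we take the idea of making the subgroups conjugate in a larger group and then breaking the symmetry by changing the handlebody. Sá Barreto [20] proved that the scattering operator itself, as opposed to its conjugacy class, determines the manifold. Like his proof, our converse draws on the boundary control method of Belishev and Kurylev [1].

We first extend an intertwining map from the boundary to the interior (§2), and explain how to change the handlebody (§3). The converse to Sunada's theorem is proved in §4. The examples are built in §5, and the upper bound is proved in §6.

## 2. Scattering Theory

Let $X$ be a Schottky manifold with positive Laplacian $\Delta$. A defining function for $\partial\bar X$ induces a metric $h$ there, and the scattering operator depends on it only through $h$. We may therefore use the geodesic defining function $x$. On a collar $C=\{0<x<\varepsilon\}$ the metric is $x^{-2}(dx^2+h_x)$, where $h_0=h$ and $h_x$ is a polynomial in $x^2$ [10, Ch. 7]. With $J=d\mathrm{vol}(h_x)/d\mathrm{vol}(h)$, a direct computation gives

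$$(2.1)\qquad J^{1/2}\Delta J^{-1/2}=-(x\partial_x)^2+2x\partial_x+\sum_{k\ge1}x^{2k}A_k,\qquad A_1=\Delta_h.$$

The $A_k$ are differential operators on $\partial\bar X$ of order at most two, and the series converges if $\varepsilon$ is small. The formal eigenfunctions $x^{2-s}\sum_jx^{2j}p_j(s)f$ of (2.1) with eigenvalue $s(2-s)$ are given by

$$(2.2)\qquad p_0=I,\qquad 4j(s-1-j)\,p_j(s)=-\sum_{k=1}^jA_k\,p_{j-k}(s).$$

We use four standard facts. See [11, 20] for the first three and [18] for the last.

(S1) For $\Re(s)=1$, $s\ne1$, and $f\in C^\infty(\partial\bar X)$, there is a unique solution $\mathcal P(s)f=x^{2-s}F_-+x^sF_+$ of $\Delta u=s(2-s)u$ with $F_\pm\in C^\infty(\bar X)$ and $F_-|_{\partial\bar X}=f$. The scattering operator $S(s)f=F_+|_{\partial\bar X}$ is unitary, satisfies $S(s)^*=S(\bar s)$, and continues meromorphically in $s$.

(S2) The spectrum of $\Delta$ consists of finitely many eigenvalues in $(0,1)$ and an absolutely continuous part. The spectral measure of the latter at $1+\xi^2$ is a universal multiple of $\mathcal P(1+i\xi)\mathcal P(1+i\xi)^*d\xi$.

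(S3) For integers $j\ge1$, $S(s)$ has a simple pole at $1+j$, with residue $-\operatorname{Res}_{s=1+j}p_j(s)$.

(S4) A solution of $\Delta u=s(2-s)u$ on $C$ that vanishes to infinite order at $x=0$ is zero.

By (S3), the renormalized operator $\mathcal S(s)=2^{2s-2}\frac{\Gamma(s-1)}{\Gamma(1-s)}S(s)$ is regular at $s=2$, where it is a non-zero universal multiple of $\Delta_h$.

**Definition 2.1** ([7])**.** $X_1$ and $X_2$ are *strongly isoscattering* if, for some defining functions, an invertible linear map $T:C^\infty(\partial\bar X_1)\to C^\infty(\partial\bar X_2)$ satisfies $T\mathcal S_1(s)=\mathcal S_2(s)T$ wherever both operators are analytic.

For an open set $O\subset X$, let $O^t$ be its open $t$-neighborhood.

**Lemma 2.2.** *The functions $\cos(\tau\sqrt\Delta)\varphi$, with $\varphi\in L^2(O)$ and $|\tau|<t$, span a dense subspace of $L^2(O^t)$.*

*Proof.* They lie in $L^2(O^t)$ by finite propagation speed. If $u$ is orthogonal to all of them, the wave $\cos(\tau\sqrt\Delta)u$ vanishes on $(-t,t)\times O$. By the Holmgren–John theorem (see also [23]), it vanishes where $|\tau|+d(\cdot,O)<t$. Hence $u=0$ on $O^t$. $\square$

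Let $e\in C_0(X)$ equal $x$ on $C$ and $\varepsilon$ elsewhere.

**Lemma 2.3.** *If $X_1$ and $X_2$ are strongly isoscattering, then for small $\varepsilon$ there is a unitary map $V:L^2(X_1)\to L^2(X_2)$ with $V\Delta_1=\Delta_2V$ and $Ve_1=e_2V$.*

*Proof.* We first make $T$ unitary. It intertwines the boundary Laplacians, so it respects the splittings
$$C^\infty=\ker(\Delta_h-\lambda)\oplus(\Delta_h-\lambda)C^\infty.$$
It therefore intertwines the eigenprojections $\Pi_\lambda$. Let $T_\lambda$ be its restriction to the $\lambda$-eigenspace, and put $S_i^{\mu\lambda}=\Pi_\mu S_i(s)\Pi_\lambda$ for $\Re(s)=1$. Then
$$T_\mu S_1^{\mu\lambda}=S_2^{\mu\lambda}T_\lambda,\qquad T_\mu^*S_2^{\mu\lambda}=S_1^{\mu\lambda}T_\lambda^*,$$
the second identity coming from $S(s)^*=S(\bar s)$. So $S_1^{\mu\lambda}$ intertwines $T_\lambda^*T_\lambda$ and $T_\mu^*T_\mu$. It follows that the unitary map $U=\bigoplus_\lambda T_\lambda(T_\lambda^*T_\lambda)^{-1/2}$ intertwines the $S_i(s)$ for $\Re(s)=1$.

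The map $U$ preserves Sobolev spaces, so this relation continues to all $s$ and passes to residues. By (2.2) and (S3), the residue at $1+j$ is $A_j/4j$ plus a universal non-commutative polynomial in $A_1,\dots,A_{j-1}$. By induction, $U$ intertwines every $A_j$. Thus $W=J_2^{-1/2}UJ_1^{1/2}$ is a unitary map $L^2(C_1)\to L^2(C_2)$ that intertwines multiplication by $x$ and, by (2.1), the differential operators $\Delta_i$.

The eigenfunction $W\mathcal P_1(s)f-\mathcal P_2(s)Uf$ on $C_2$ has the form in (S1), with both leading coefficients zero. The eigenvalue equation forces all further Taylor coefficients to vanish, so the function is zero by (S4).

Let $E_i$ be the spectral measure of $\Delta_i$, and let $\varphi,\psi\in C_c^\infty(C_1)$. By the last paragraph and (S2), the measure
$$\langle dE_1\varphi,\psi\rangle-\langle dE_2W\varphi,W\psi\rangle$$
has finite support. Its moments vanish because $W\Delta_1^k\varphi=\Delta_2^kW\varphi$, so it is zero. Hence $F(\Delta_1)\varphi\mapsto F(\Delta_2)W\varphi$, for bounded Borel $F$, defines a linear isometry. Its domain and range are dense by Lemma 2.2. Its closure $V$ intertwines the Laplacians and extends $W$, so it also intertwines the $e_i$. $\square$

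## 3. Schottky Manifolds

**Construction 3.1.** Let $\Gamma\subset\operatorname{Isom}(\mathbb H^3)$ contain a Schottky group with finite index. Its domain of discontinuity $\Omega$ is connected, with universal cover $\mathbb H^2$. The lifts of the elements of $\Gamma$ form a co-compact lattice $\Lambda\subset\operatorname{Isom}(\mathbb H^2)=PGL(2,\mathbb R)$, which we call the *boundary group*. We have $\Lambda\backslash\mathbb H^2=\Gamma\backslash\Omega$, and there is a surjection $\theta:\Lambda\to\Gamma$ with kernel $\pi_1(\Omega)$.

A superscript $+$ will denote the orientation-preserving subgroup.

**Lemma 3.2.** *If the orbifold $\Lambda^+\backslash\mathbb H^2$ has Euler characteristic less than $-2$, then some deformation of $\Lambda$ is its own commensurator.*

*Proof.* The Teichmüller space of $\Lambda$ has positive dimension and only countably many arithmetic points. At the other points the commensurator is a lattice [16]. By Singerman's list [21], a proper finite extension of a co-compact Fuchsian group with $\chi<-2$ by another Fuchsian group has a Teichmüller space of smaller dimension. For a group containing orientation-reversing elements, the dimension is half that for its orientation-preserving subgroup. So the deformations of $\Lambda$ contained in a larger lattice lie in countably many submanifolds of lower dimension. $\square$

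Now let $\Gamma'$ be a group as in Construction 3.1, and let $\phi:\Gamma'\to G'$ be a surjection onto a finite group. Let $G\triangleleft G'$ and $H_1,\dots,H_N\le G$. Put $\Gamma_0=\phi^{-1}(G)$ and $\Gamma_i=\phi^{-1}(H_i)$, and let $B$ be the surface underlying $\Gamma_0\backslash\Omega$.

**Lemma 3.3.** *Suppose that*

(a) *$\Gamma_0$ preserves orientation and $\Gamma_1,\dots,\Gamma_N$ are Schottky groups;*

(b) *the $H_i$ are conjugate in $G'$ but pairwise non-conjugate in $G$;*

(c) *$\chi(\Gamma'^+\backslash\Omega)<-2$;*

(d) *$B$ has positive genus, and no non-trivial element of $G'/G$ acts on $H_1(B;\mathbb Q)$ as a scalar.*

*Then, after a quasi-conformal deformation of $\Gamma_0$, the manifolds $X_i=\Gamma_i\backslash\mathbb H^3$ are pairwise non-isometric and have conformally equivalent boundaries.*

*Proof.* Let $\Lambda'\supset\Lambda_0\supset\Lambda_i$ be the boundary groups. By Lemma 3.2, we may re-embed $\Lambda'$ in $PGL(2,\mathbb R)$ so that it is its own commensurator.

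The kernel $L$ of $H_1(B;\mathbb Q)=H_1(\Lambda_0;\mathbb Q)\to H_1(\Gamma_0;\mathbb Q)$ is Lagrangian, since $B$ bounds the orientable three-manifold underlying $\Gamma_0\backslash(\mathbb H^3\cup\Omega)$. Consider orientation-preserving diffeomorphisms $\psi$ of $B$ that are the identity near a base point and near the cone points. Those with $\phi\theta\psi_*=\phi\theta$ on $\Lambda_0$ form a subgroup of finite index, because $\operatorname{Hom}(\Lambda_0,G)$ is finite. Its image has finite index in the integral symplectic group, so its orbit of $L$ is Zariski dense in the Lagrangian Grassmannian.

This variety is irreducible. A non-scalar map cannot preserve all Lagrangians, since every line is an intersection of Lagrangians. By (d), we can therefore choose $\psi$ in the subgroup so that no non-trivial element of $G'/G=\Lambda'/\Lambda_0$ preserves $\psi_*^{-1}L$.

By the measurable Riemann mapping theorem, we may deform $\Gamma_0$ so that its boundary group is the re-embedded $\Lambda_0$, with surjection $\theta\psi_*$ in place of $\theta$. The boundary group of $\Gamma_i$ is still $\Lambda_i$. These groups are conjugate in $\Lambda'$, so the boundaries are conformally equivalent.

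An isometry $X_i\to X_j$ lifts to an isometry of $\mathbb H^3$ preserving $\Omega$. This lifts in turn to some $c\in PGL(2,\mathbb R)$ that normalizes $\ker(\theta\psi_*)$ and satisfies $c\Lambda_ic^{-1}=\Lambda_j$. Then $c$ commensurates $\Lambda'$, so $c\in\Lambda'$. It preserves the span $\psi_*^{-1}L$ of $\ker(\theta\psi_*)$ in homology, so $c\in\Lambda_0$. Thus $H_i$ and $H_j$ are conjugate in $G$, and $i=j$. $\square$

## 4. Transplantation and Its Converse

Two subgroups $\Gamma_1,\Gamma_2$ of finite index in $\Gamma_0$ satisfy the *Sunada condition* if the representations $\mathbb C[\Gamma_0/\Gamma_i]$ are equivalent. In a finite group, this says that they meet each conjugacy class in equally many elements.

**Theorem 4.1.** *Two Schottky manifolds are strongly isoscattering if and only if they can be written as $X_i=\Gamma_i\backslash\mathbb H^3$, where $\Gamma_1,\Gamma_2$ satisfy the Sunada condition in a discrete group $\Gamma_0\subset\operatorname{Isom}(\mathbb H^3)$.*

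Sufficiency is the usual transplantation argument [3, 7]. Let $\hat\Gamma\subset\Gamma_1\cap\Gamma_2$ be normal of finite index in $\Gamma_0$, with quotient $G$. Choose a $G$-invariant defining function on $\hat\Gamma\backslash\mathbb H^3$. Then
$$C^\infty(\partial\bar X_i)=\operatorname{Hom}_G\big(\mathbb C[\Gamma_0/\Gamma_i],\,C^\infty(\hat\Gamma\backslash\Omega)\big).$$
The scattering operator acts on the second argument and the equivalence on the first, so they commute.

For necessity, let $V$ be as in Lemma 2.3. Recall that a *submetry* is a surjection $\pi:M\to Y$ of metric spaces with $d(p,\pi^{-1}y)=d(\pi p,y)$ for all $p$ and $y$.

**Lemma 4.2.** *There are proper submetries $\pi_i:X_i\to Y$ onto one space such that $V$ intertwines multiplication by $f\circ\pi_1$ and by $f\circ\pi_2$, for all $f\in C_0(Y)$.*

*Proof.* The pairs $(f_1,f_2)\in C_0(X_1)\oplus C_0(X_2)$ with $Vf_1=f_2V$ form a commutative $C^*$-algebra, which we write as $C_0(Y)$. It contains the positive pair $(e_1,e_2)$, so evaluation defines proper continuous maps $\pi_i:X_i\to Y$. They are onto, because either member of a pair determines the other.

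For open $O\subset Y$, the map $V$ carries $L^2(\pi_1^{-1}O)$ onto $L^2(\pi_2^{-1}O)$. By Lemma 2.2, the same holds for the $t$-neighborhoods of these sets, for every $t$. So $V$ intertwines the functions $\exp(-d(\cdot,\pi_i^{-1}O))$. As $O$ shrinks to a point $y$, these converge uniformly to $\exp(-d(\cdot,\pi_i^{-1}y))$, which therefore form an element of the algebra. Thus $d(p,\pi_i^{-1}y)$ depends only on $\pi_ip$ and $y$, and not on $i$. The distance between fibers is the required metric on $Y$. $\square$

We need the following facts about a submetry $\pi:M\to Y$ from a complete connected Riemannian manifold.

(M1) The fibers have positive reach, and $Y$ is locally an Alexandrov space. Over an open, dense, convex subset of $Y$, the map is a $C^{1,1}$ Riemannian submersion [12, Theorems 1.1, 1.2]. We call the fibers over this subset *regular*.

(M2) If $\dim Y=\dim M$, then $\pi$ is a covering of Riemannian orbifolds [13, Theorem 1.2].

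(M3) For closed $Z\subset Y$, the map $\pi^{-1}Z\to Z$ is a submetry for the induced length metrics [13, Lemma 3.2].

(M4) A compact set of positive reach and dimension at most one is a finite disjoint union of points, arcs, and circles [19]. In particular, it has $\chi\ge0$.

**Lemma 4.3.** *The space $Y$ of Lemma 4.2 has dimension three.*

*Proof.* Write $\pi:X\to Y$ for $\pi_1$. For $0<\eta<\varepsilon$, the surface $\Sigma=\{e=\eta\}$ is a union of fibers and has $\chi(\Sigma)<0$. Choose $\eta$ so that $\Sigma$ contains a regular fiber. By (M3), $\Sigma\to Z=\pi(\Sigma)$ is a submetry. Some fiber is regular for both maps, so $\dim Y=\dim Z+1$.

*Suppose that $\dim Y=2$.* Then $Z$ is a circle or an interval. In the first case $\Sigma$ submerses onto a circle, so $\chi(\Sigma)=0$, which is false. In the second, write $Z=[0,a]$, and let $F_0,F_a$ be the end fibers. They are nowhere dense in $\Sigma$, so (M4) applies to them.

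If $0<\pi(q)<a$, a shortest segment from $F_0$ to $q$, followed by one from $q$ to $F_a$, is minimizing. Hence both segments are unique. So the two halves of $\Sigma$ cut out by the middle fiber deformation retract onto $F_0$ and $F_a$. The middle fiber is a union of circles, and therefore $\chi(\Sigma)=\chi(F_0)+\chi(F_a)\ge0$, a contradiction.

*Suppose that $\dim Y=1$.* Since $X$ has one end, $Y=[0,\infty)$. Thus $\pi$ is the distance from the nowhere dense set $F=\pi^{-1}(0)$, and $\Sigma=\pi^{-1}(t)$ for some $t>0$. As before, each point outside $F$ is joined to $F$ by a unique shortest segment, and this extends to a ray on which $\pi$ is arclength. So $X$ deformation retracts onto $F$. The retraction restricts to a surjection $\Phi:\Sigma\to F$. This is the inward normal exponential map at time $t$, and so it is smooth.

Where $d\Phi$ has rank at most one, $\Sigma$ has a principal curvature equal to $\coth t>1$. We claim that where the rank is two, both principal curvatures lie in $[-1,1]$. At such a point $u$, the set $F$ contains a smooth disk $D$ through $p=\Phi(u)$, and $\Sigma$ is locally parallel to $D$. Lift to $\mathbb H^3$, fix $r>0$, and take points $q_j\notin F$ tending to $p$ from a chosen side of $D$. The open ball of radius $r$ centered at time $r$ on the ray through $q_j$ contains $q_j$ and misses $F$. In the limit we get a ball of radius $r$ touching $D$ at $p$ from the chosen side. Since $r$ and the side are arbitrary, the principal curvatures $\kappa$ of $D$ at $p$ lie in $[-1,1]$. Those of $\Sigma$ at $u$ are $(\kappa+\tanh t)/(1+\kappa\tanh t)$, which proves the claim.

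The two curvature conditions are closed and mutually exclusive, so one holds on all of $\Sigma$. If the rank is always at most one, then $\dim F\le1$ by Sard's theorem. By (M4), $\chi(X)=\chi(F)\ge0$, which is false. Otherwise, take a closed geodesic of $\Sigma$ that is null-homotopic in the handlebody. It lifts to a closed curve in $\mathbb H^3$ of geodesic curvature at most one. This is impossible at the point of the curve farthest from a given base point. $\square$

*Proof of Theorem 4.1, concluded.* By (M2), the maps $\mathbb H^3\to X_i\to Y$ are universal orbifold coverings. Hence $Y=\Gamma_0\backslash\mathbb H^3$ and $X_i=\Gamma_i\backslash\mathbb H^3$, with $\Gamma_i$ of finite index in $\Gamma_0$.

View functions on $X_i$ as $\Gamma_0$-equivariant maps $\mathbb H^3\to\mathbb C[\Gamma_0/\Gamma_i]$. Since $V$ commutes with $C_0(Y)$, it is multiplication by an equivariant measurable function $v$, whose values are unitary maps $\mathbb C[\Gamma_0/\Gamma_1]\to\mathbb C[\Gamma_0/\Gamma_2]$. Both $V$ and $V^{-1}$ take $C_c^\infty$ into $C^\infty$, because they intertwine all powers of $\Delta$. So $v$ is smooth near a point with trivial stabilizer. There $\Delta(\varphi v)=(\Delta\varphi)v$ for all scalar test functions $\varphi$, which gives $dv=0$.

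Now let the stabilizer of $p$ be generated by a reflection $\sigma$. Then $v$ has constant values $v_+$ and $\sigma v_+\sigma$ on the two sides of the mirror near $p$. The values at $p$ of smooth equivariant maps are exactly the $\sigma$-fixed vectors. By continuity, $v_+$ and $v_+^{-1}$ take fixed vectors to fixed vectors. Being unitary, $v_+$ intertwines the two actions of $\sigma$, so the two values agree.

The remaining points form a set of codimension at least two. Thus $v$ is constant, and it is the required equivalence. $\square$

**Corollary 4.4.** *Any family of pairwise strongly isoscattering Schottky manifolds is given by subgroups of a single group $\Gamma_0$ that pairwise satisfy the Sunada condition.*

*Proof.* Let $\Gamma_0$ be the stabilizer of the limit set of $\Gamma_1$. It is closed, and its identity component fixes a Cantor set pointwise, so it is discrete. It contains $\Gamma_1$ with finite index, since $\Gamma_1$ acts co-compactly on the convex hull. The groups supplied by Theorem 4.1 for the pairs $X_1,X_i$ all lie in $\Gamma_0$, and induction of representations preserves equivalence. $\square$

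## 5. Construction of Isoscattering Manifolds

By Theorem 4.1, it is enough to find data as in Lemma 3.3 for which the $H_i$ satisfy the Sunada condition in $G$.

**Theorem 5.1.** *There is $c_1>0$ such that $N(g)\ge c_1\,g\,4^{-\sqrt{\log_2g}}/\log g$ for all large $g$.*

*Proof.* Let $\mathbb F$ be the field with $2^m$ elements. Following [6], let $G=\mathbb F^3$ with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
For additive $f:\mathbb F\to\mathbb F$, put $H_f=\{(x,0,f(x)):x\in\mathbb F\}$. Conjugation by $(a,b,c)$ sends $(x,0,z)$ to $(x,0,z+bx)$. Hence any two of the $H_f$ satisfy the Sunada condition, and $H_f$ is conjugate to $H_{f'}$ exactly when $f-f'$ is $\mathbb F$-linear.

For $1\le j\le m^2-m$, choose a $j$-dimensional $\mathbb F_2$-space $K$ of additive maps containing no non-zero $\mathbb F$-linear map. Let $f\in K$ act on $G$ by $(x,y,z)\mapsto(x,y,z+f(x))$, and put $G'=G\rtimes K$. The $2^j$ groups $H_f$, $f\in K$, satisfy (b).

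The group $G'$ is generated by $r=2m+j$ elements, so it is a quotient of a Schottky group $\Gamma'$ of rank $r$. Conditions (a) and (c) are clear. A non-trivial element of $K$ acts freely on $B$, so its trace on $H_1(B;\mathbb Q)$ is $2$ by the Lefschetz formula. Since $B$ has genus greater than one, the element does not act as $\pm1$, and (d) follows.

We obtain $2^j$ manifolds satisfying (i)–(iii), of genus
$$g_j=1+2^{2m+j}(2m+j-1).$$
Given a large $g$, take $m=\lceil\sqrt{\log_2g}\rceil+1$ and the largest $j$ with $g_j\le g$. Then $1\le j\le\log_2g\le m^2-m$. The inequality $g_{j+1}>g$ gives $2^j\ge g/\big(2^{2m+1}(2m+j)\big)$, as required. $\square$

**Theorem 5.2.** *For every $g\ge10$ there is a pair of Schottky manifolds of genus exactly $g$ satisfying* (i)–(iii).

*Proof.* Let $G$ be the group of the $32$ invertible affine maps $[at+b]$ of $\mathbb Z/8$, and let $z=[t+4]$, which is central. Let $\alpha$ be the automorphism that multiplies $[at+b]$ by $z$ if $a=\pm3$ and fixes it if $a=\pm1$. Put
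$$G'=G\rtimes\langle\alpha\rangle,\qquad H_1=\{[at]\},\qquad H_2=\alpha(H_1)=\{[t],[-t],[3t+4],[5t+4]\}.$$
The triple $(G,H_1,H_2)$ is Gerst's (see [8]). It satisfies the Sunada condition, since translations conjugate $[3t+4]$ to $[3t]$ and $[5t+4]$ to $[5t]$. The group $H_1$ fixes a point of $\mathbb Z/8$ and $H_2$ does not, so (b) holds.

Choose $k\ge3$ and
$$n_1=2,\qquad n_2\in\{2,4\},\qquad n_3\in\{8,\infty\},\qquad n_4=\dots=n_k=2.$$
Take an infinite-area polygon in $\mathbb H^2$ bounded by geodesics $\ell_0,\dots,\ell_k$. We require that $\ell_{i-1}$ meet $\ell_i$ at angle $\pi/n_i$ when $n_i<\infty$, and that all other pairs be ultraparallel. Its reflection group
$$\Gamma'=\langle\sigma_0,\dots,\sigma_k\mid\sigma_i^2,\ (\sigma_{i-1}\sigma_i)^{n_i}\rangle$$
is convex co-compact. With $c=n_2-1$, define $\phi$ by
$$\sigma_0\mapsto\alpha\cdot[5t+2],\quad\sigma_1\mapsto[1-t],\quad\sigma_2\mapsto\alpha\cdot[c-t],\quad\sigma_3\mapsto\alpha\cdot[c-1-t],$$
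and send $\sigma_4,\sigma_5,\dots$ alternately to $z$ and $\phi(\sigma_3)$.

The map $[5t+2]$ has square $z$ and commutes with $[1-t]$. Also $\phi(\sigma_1)\phi(\sigma_2)=\alpha\cdot[t+1-c]$ and $\phi(\sigma_2)\phi(\sigma_3)=[t+1]$. So the relations hold, and $\phi$ is injective on each finite group $\langle\sigma_{i-1},\sigma_i\rangle$. The image contains $[t+1]$ and $[-t]$, hence $\alpha$ and $[5t]$, so $\phi$ is onto.

Regard $\mathbb H^2$ as a plane in $\mathbb H^3$. Let $\sigma_i$ act as the half-turn about $\ell_i$ if $\phi(\sigma_i)\in G$, and otherwise as the reflection in the perpendicular plane through $\ell_i$. This defines an action because the finite $n_i$ are even, and $\Gamma_0=\Gamma'^+$.

Every torsion element of $\Gamma'$ is conjugate to a generator or into a finite group $\langle\sigma_{i-1},\sigma_i\rangle$. The images of these meet $G$ inside the group of translations or inside $\langle[1-t],z\rangle$, both of which act freely on $\mathbb Z/8$. But every $G'$-conjugate of an element of $H_1$ has a fixed point. So $\Gamma_1$ and $\Gamma_2$ are torsion-free. They are free, being fundamental groups of non-compact surfaces, and they are convex co-compact. Hence they are Schottky groups [17], which is (a). Their rank is
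$$g=1-16\chi(\Gamma')=-7+\sum_{i=1}^k\Big(8-\frac8{n_i}\Big).$$
For $k=3$ this takes the values $8,9,10,11$, and each further side adds $4$. For $g\ge10$ we have $\chi(\Gamma_0\backslash\Omega)=(2-2g)/8<-2$, which is (c).

Finally, map $\Gamma'$ onto $\mathbb Z/2*\mathbb Z/2$ by sending $\sigma_0$ to the first generator, the other reflections to the second, and the half-turns to $1$. Then $\Gamma_0$ maps onto $\mathbb Z$, so $B$ has positive genus. The non-trivial element of $G'/G$ reverses the sign of the intersection form, so it is not a scalar. This is (d). $\square$

## 6. The Size of an Isoscattering Family

**Theorem 6.1.** *There are $c_1,c_2>0$ such that, for all large $g$,*
$$\frac{c_1\,g}{\log g}\;4^{-\sqrt{\log_2 g}}\ \le\ N(g)\ \le\ g\,e^{-c_2\sqrt{\log g}}.$$
*Moreover, $N(g)\le168(g-1)$ for all $g\ge2$.*

Only the upper bounds remain to be proved. By Corollary 4.4, the members of a family cover one orbifold with a common degree $n$. We will show that a large family needs a large $n$, while a large $n$ leaves few coverings by a fixed Riemann surface. Below, $C$ denotes various absolute constants.

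**Lemma 6.2.** *A finite group $G$ has at most $\exp(C(\log n)^2)$ subgroups $H$ with $\mathbb C[G/H]$ equivalent to a given representation $\rho$ of dimension $n\ge2$.*

*Proof.* Each such $H$ is reached from $G$ by at most $\log_2n$ steps $M>M'$, with $M'$ maximal in $M$. It suffices to show that, given $M$, there are at most $n^C$ choices of $M'$.

We have $\mathbb C[M/M']\subset\mathbb C[M/H]\subset\rho|_M$. Let $Z$ be the kernel of a non-trivial irreducible constituent of $\mathbb C[M/M']$. It contains the normal core of $M'$ in $M$. If $Z\not\subset M'$, then $M=ZM'$, and the constituent has an $M$-fixed vector, which is false. So $Z$ is the core. Since $\rho|_M$ has at most $n$ constituents, there are at most $n$ possible cores.

By a theorem of Pyber [14, Theorem 1.3], a finite group has at most $m^C$ core-free maximal subgroups of index $m\ge2$. Apply this to $M/Z$ and sum over $m\le n$. $\square$

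We count the coverings by the congruence topology, as in [2]. A polynomial bound for general arithmetic orbifolds is given in [25], but we need one that is linear in the area and decays with the degree. The local step uses Willis's idea of the scale [24] and a Helly argument on trees (compare [4]).

**Lemma 6.3.** *Let $k_v$ be a $p$-adic field with $q$ residue classes. Let $Q\subset P$ be compact open subgroups of $PGL(2,k_v)$, and put $\nu=[P:Q]$. Then $E=\{c:cQc^{-1}\subset P\}$ is covered by at most $\min(\nu,4\sqrt\nu)$ cosets of compact open subgroups. If $\nu^2<q$, one coset suffices.*

*Proof.* Let $\ell(u)\in\mathbb Z$ be the translation length of $u$ on the $(q+1)$-regular Bruhat–Tits tree. The function $\iota(u)=[P:P\cap uPu^{-1}]$ is submultiplicative. Replacing $P$ by the stabilizer of a vertex $o$ changes it by a bounded factor, and for that stabilizer the index is at least $q^{d(o,uo)}$. Applying this to the powers of $u$ gives $q^{\ell(u)}\le\iota(u)$.

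If $u=c'c^{-1}$ with $c,c'\in E$, then $P\cap uPu^{-1}\supset c'Qc'^{-1}$. So $\iota(u)\le\nu$ by unimodularity. Put $R=\frac12\lfloor2\log_q\nu\rfloor$. For $u,u'\in EE^{-1}$ we obtain $\ell(uu')\le2R$, and in particular $\ell(u)\le R$.

The subtree $D_u=\{p:d(p,up)\le R\}$ is the closed $\frac12(R-\ell(u))$-neighborhood of the axis or fixed set of $u$. If $D_u\cap D_{u'}=\emptyset$, the axes or fixed sets are at a distance $\delta>R-\frac12(\ell(u)+\ell(u'))$. By [9],
$$\ell(uu')=\ell(u)+\ell(u')+2\delta>2R,$$
which is impossible. So the $D_u$ meet pairwise. One of them is compact, since $P\subset EE^{-1}$ contains an element with no eigenvector over $k_v$. By Helly's theorem for trees, they have a common point $z$. Then $E^{-1}z$ has diameter at most $R$, and its center $w$ satisfies
$$d(z,cw)\le R/2\qquad(c\in E).$$
If $\nu^2<q$, then $R=0$, and $E$ lies in one coset of the stabilizer of $w$. This includes the case $\nu=1$.

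In general, let $s,t\in[0,\frac12]$ be the distances from $z,w$ to the set of vertices. Replacing $E$ by $E^{-1}$ if necessary, assume $t\le s$. Let $w_0$ be a vertex nearest to $w$, so that $d(z,cw_0)\le R/2+t$. For each $j\ge0$ there are $q^j$ vertices at distance $j+s$ on one side of $z$, and $q^j$ at distance $j+1-s$ on the other. On either side, only $j\le j_0=\lfloor R/2\rfloor$ can occur in $Ew_0$. Hence
$$|Ew_0|\le2(1+q+\dots+q^{j_0})<4q^{j_0}\le4\sqrt\nu,$$
and $E$ is covered by $|Ew_0|$ cosets of the stabilizer of $w_0$.

For $\nu\ge2$ the first bound is at most $\nu$, except when $q=2$ and $\nu\in\{4,5\}$. In that case $R=2$. If $s+t<1$, only $j=0$ occurs on the second side, so $|Ew_0|\le4$. If $s=t=\frac12$, each $c\in E$ sends an endpoint of the edge containing $w$ to an endpoint of the edge containing $z$. Again four cosets suffice. $\square$

Write $|\Lambda|$ for the area of $\Lambda\backslash\mathbb H^2$.

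**Lemma 6.4.** *There is $\kappa>0$ with the following property. If $\Lambda\subset\Lambda_0$ are co-compact lattices in $PGL(2,\mathbb R)$ and $[\Lambda_0:\Lambda]=n$, then the number $m$ of cosets $\Lambda_0c$ with $c\Lambda c^{-1}\subset\Lambda_0$ satisfies*
$$m\le\tfrac{42}{\pi}|\Lambda|\qquad\text{and}\qquad m\le C|\Lambda|\,n^{-\kappa}.$$

*Proof.* The set $E$ of such $c$ lies in the commensurator $\mathcal C$ of $\Lambda_0$. Let $a$ be the infimum of $|\Theta|$ over lattices $\Theta$ commensurable with $\Lambda_0$. Siegel's bound gives $a\ge\pi/42$. If $E$ is covered by $f$ cosets of such lattices, then counting cosets of a common subgroup of finite index gives

$$(6.1)\qquad m\le\frac{f\,|\Lambda_0|}{a}=\frac{f\,|\Lambda|}{na}.$$

If $\Lambda_0$ is not arithmetic, then $\mathcal C$ is a lattice [16], and we may take $f=1$. This gives both bounds.

Otherwise $\mathcal C=D^\times/k^\times$, for a quaternion algebra $D$ over a totally real field $k$ [15]. Enumerate the finite places $v$ of $k$, and put $G_v=D_v^\times/k_v^\times$. The closures $P\supset Q$ of $\Lambda_0\supset\Lambda$ in $\prod G_v$ are compact. Let $P_v$ be the projection to $G_v$ of the subgroup of $P$ that is trivial at all earlier places, and define $Q_v$ in the same way. By strong approximation these groups are open in $G_v$, and for almost all $v$ they lie between $PSL(2,\mathcal O_v)$ and $PGL(2,\mathcal O_v)$. Indices multiply along this filtration, so the numbers $\nu_v=[P_v:Q_v]$ satisfy
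$$\prod_v\nu_v\le[P:Q]\le n.$$

Every $c\in E$ lies in $E_v=\{c:cQ_vc^{-1}\subset P_v\}$ for each $v$. Cover $E_v$ by $f_v$ cosets as in Lemma 6.3. Where $D$ ramifies, $G_v$ is compact and we take $f_v=1$. For almost all $v$, the set $E_v$ is the normalizer of $P_v$, and we cover it by $PGL(2,\mathcal O_v)$. A product of these local cosets meets $\mathcal C$ either in the empty set or in a coset of a lattice commensurable with $\Lambda_0$. So (6.1) holds with $f=\prod f_v\le n$, which proves the first bound.

Call $v$ *small* if $\nu_v\le2^8$ and its residue field has at most $2^{16}$ elements. At every other place, Lemma 6.3 gives $f_v\le\nu_v^{3/4}$. If $n_0$ is the product of the $\nu_v$ over the small places, then
$$f\le n_0(n/n_0)^{3/4}.$$
There are at most $2^{16}[k:\mathbb Q]$ small places, and $[k:\mathbb Q]\le C\log a+C'$ with absolute constants by [2, Lemma 3.1]. Hence $n_0^\kappa\le Ca$ for an absolute $\kappa\in(0,\frac14]$. Therefore
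$$f/a\le Cn\,(n/n_0)^{-1/4}n_0^{-\kappa}\le Cn^{1-\kappa},$$
and (6.1) gives the second bound. $\square$

*Proof of Theorem 6.1.* Let $X_1,\dots,X_N$, with $N\ge2$, have genus at most $g$ and satisfy (i)–(iii). By Corollary 4.4, their groups $\Gamma_i$ have a common index $n\ge2$ in some $\Gamma_0$ and give equivalent permutation representations. Dividing by the common kernel and applying Lemma 6.2, we get

$$(6.2)\qquad N\le\exp(C(\log n)^2).$$

Let $\Lambda_i\subset\Lambda_0$ be the boundary groups. By (ii), $\Lambda_i=\gamma_i\Lambda_1\gamma_i^{-1}$ with $\gamma_i\in PGL(2,\mathbb R)$. If $\Lambda_0\gamma_i=\Lambda_0\gamma_j$, then $\Gamma_i$ and $\Gamma_j$ are conjugate in $\Gamma_0$, so $i=j$ by (iii). Since $|\Lambda_1|\le4\pi(g-1)$, Lemma 6.4 gives
$$N\le168(g-1)\qquad\text{and}\qquad N\le Cg\,n^{-\kappa}.$$

If $N\ge\sqrt g$, then (6.2) gives $\log n\ge C^{-1}\sqrt{\log g}$. The last inequality then yields $N\le ge^{-c_2\sqrt{\log g}}$ for a suitable $c_2>0$ and all large $g$. The same bound is immediate for large $g$ if $N<\sqrt g$. Together with Theorem 5.1, this proves the theorem. $\square$
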